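\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\d{\delta}
\def\O{\Omega}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\V{\mathbb V}
\def\A{\mathbb A}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\Y{\mathcal Y}
\def\eK{\mathsf K}
\def\eE{\mathsf E}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\begin{center}
{\bf\large Buckling and contact in a thin layer of beams between two elastic bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
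\end{center}

\begin{abstract}
We consider two blocks joined by a periodic layer of beams of radius $r$, length $\d$ and spacing $\e$, in three-dimensional finite elasticity and with interpenetration forbidden. We find the $\Gamma$-limit of the energy at the loads under which the beams buckle, in the whole critical regime $r^4\sim\e^2\d^3$, $r\ll\d$, $r\ll\e$. The layer becomes an interface whose energy is that of a clamped Kirchhoff rod confined between two planes. Contact with the blocks survives in the limit, while contact among the beams costs nothing. For circular isotropic beams the interface law is nonconvex, has an explicit Euler plateau, blows up at an explicit rate when the layer is flattened, and reduces to the known linear law for small loads. The condition $r\ll\e$ cannot be dropped.
\end{abstract}

\section{Introduction}
In this paper we derive from finite elasticity the law of an interface made of many thin vertical beams. The beams are placed periodically between two elastic blocks, and the lower block is clamped. Their radius $r$, length $\d$ and spacing $\e$ tend to zero. They may undergo large deflections, but no part of the structure may penetrate another.

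Layers of this kind model spacer fabrics, drainage mats and fibrillar pads. Their main task is to carry compression across the layer. Under such a load the beams first buckle and later come into contact, as the struts of a foam do \cite{GA}. In mechanics the response of the layer is usually inferred from the elastica of one beam; see for instance \cite{NKGH}.

Griso, Migunova and Orlik \cite{GMO} homogenized this structure in linearized elasticity. They identified the critical relation $r^4\sim\e^2\d^3$ and obtained an interface with a tangential spring and no normal jump. That interface carries any compression without yielding, since a linear model sees neither buckling nor contact. Related linear problems are the junction of a family of rods with a plate \cite{BGG} and perforated layers \cite{GLP}. In nonlinear elasticity, interface laws are known for solid soft adhesives \cite{LM}. The bending--torsion theory of a single rod was derived by Mora and M\"uller \cite{MM}; see also \cite{BG}, and \cite{FZ} for the junction of one rod with a plate. Non-interpenetration has been studied in the limit of plates \cite{OR} and of planar rods \cite{BCHK}, whereas the homogenization of nonlinear lattices in \cite{LK} leaves it out. We know of no earlier derivation of an interface law with buckling and contact from three-dimensional elasticity.

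In the critical regime, the Euler load of the beams per unit area is of order $\d$. We therefore consider loads of order $\d$, and displacements $\d u$ of the blocks. Our main result, Theorem \ref{main}, is that the energy divided by $\d^2$ $\Gamma$-converges to
\begin{equation}\label{limit}
\E(u)=\frac12\int_{\O^-\cup\O^+}Q^b(\nabla u)\,dx+\kappa\int_\Sigma g([u])\,dx',\qquad \kappa=\lim\frac{r^4}{\e^2\d^3}.
\end{equation}
Here $Q^b$ is the linearized energy of the blocks and $[u]$ is the jump across the interface $\Sigma$. The number $g(z)$ is the least energy of an inextensible rod of length one, clamped at $0$ and at $e_3+z$, \emph{which stays between the horizontal planes through its ends}. The cross-section and the two materials are arbitrary. For circular isotropic beams, Theorem \ref{law} describes $g$ from the onset of buckling to the flattening of the layer. The law of \cite{GMO} is its limit for small loads.

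Both main difficulties come from the injectivity constraint. The first is to keep the beams out of the blocks. A beam has vanishing cross-section, and the blocks are controlled only in $H^1$, so a beam might open a narrow channel in a block. We use Lipschitz truncation to show that the volume of all such channels is much smaller than the volume of the beams. Truncation and degree were used for a related purpose in \cite{OR}.

The second difficulty is to keep the beams out of each other. The ratio $\d/\e$ may tend to infinity, so each beam can reach an unbounded number of neighbours. Moreover, the optimal shapes may overhang and need not depend continuously on the jump. We gather the beams into thin bundles near their ends, place the bundles one after another by a measure estimate, and correct the length of each beam separately. This costs an arbitrarily small amount of energy.

The paper is organized as follows. Section 2 states the problem, and Section 3 defines $g$. Section 4 contains the a priori estimates. The lower bound is proved in Section 5, and injective recovery sequences are built in Section 6. Section 7 gives the limit problem and the interface law. Section 8 shows that the result fails when $r$ is comparable to $\e$. An auxiliary lemma is proved in Section 9.

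\section{The statement of the problem}
\subsection{Geometry}
Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain and let $L>0$. We write $x=(x',x_3)$ and set
$$\O^-=\omega\times(-L,0),\qquad \O^+=\omega\times(0,L),\qquad \Sigma=\omega\times\{0\},\qquad \Gamma=\omega\times\{-L\}.$$
The cross-section $S$ is a connected Lipschitz domain contained in the unit disc, with centroid at the origin. With $Y=(-\frac12,\frac12)^2$, let $\Xi_\e=\{\xi\in\Z^2:\e(\xi+Y)\subset\omega\}$, and let $\widehat\omega_\e$ be the union of these cells. For $r<\e/2$ the beams are
$$\mathcal B_\xi=(\e\xi+rS)\times(0,\d),\qquad \xi\in\Xi_\e .$$
The structure $\O_\e$ is the interior of the union of the closures of $\O^-$, of $\O^++\d e_3$ and of the beams.

The parameters $r$ and $\d$ depend on $\e$. As $\e\to0$ we assume
\begin{gather}
h:=\frac r\d\to0,\qquad \kappa_\e:=\frac{r^4}{\e^2\d^3}\to\kappa\in(0,\infty),\label{crit}\\
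\frac r\e\to0.\label{dilute}
\end{gather}
This includes all of case (ii) of \cite{GMO}, where $r\sim\e^{\eta_0}$ and $\d\sim\e^{(4\eta_0-2)/3}$ with $1<\eta_0<2$. For $\eta_0<5/4$ one has $\d/\e\to\infty$. From \eqref{crit} and $r<\e/2$ alone we get
\begin{equation}\label{scal}
\frac{\e^2}r=\frac{h^3}{\kappa_\e}\to0,\qquad \frac{\e^2\d}{r^2}=\frac{h^2}{\kappa_\e},\qquad \frac\d h=\frac{\d^2}r=\Big(\frac{r^5}{\kappa_\e^2\e^4}\Big)^{1/3}\to0 .
\end{equation}
Assumption \eqref{dilute} is not used in Sections 3--5. All estimates are meant for small $\e$, with constants independent of $\e$.

\subsection{Variational formulation}
The blocks and the beams have Borel stored energies $W^b,W^m:\R^{3\times3}\to[0,+\infty]$. Each is frame indifferent, vanishes on $SO(3)$, is of class $C^2$ near $SO(3)$, and is bounded below by $c\dist^2(\cdot,SO(3))$ with $c>0$. We denote by $Q^b,Q^m$ the quadratic forms $D^2W^b(\Id)$, $D^2W^m(\Id)$.

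The admissible deformations exclude interpenetration, in the spirit of Ciarlet and Ne\v cas \cite{CN}:
$$\A_\e=\big\{y\in H^1(\O_\e;\R^3):\ y=x\text{ on }\Gamma,\ \ \det\nabla y>0\text{ a.e.},\ \ y\text{ is injective outside a null set}\big\}.$$
With $W=W^b$ in the blocks and $W=W^m$ in the beams, the scaled energy is
$$\E_\e(y)=\frac1{\d^2}\int_{\O_\e}W(x,\nabla y)\,dx .$$
The \emph{scaled displacement} $u=(u^-,u^+)$ of $y$ is defined by
$$y(x)=x+\d u^-(x)\ \ (x\in\O^-),\qquad y(x+\d e_3)=x+\d e_3+\d u^+(x)\ \ (x\in\O^+).$$
It belongs to
$$\V=\{u\in H^1(\O^-;\R^3)\times H^1(\O^+;\R^3):\ u^-=0\text{ on }\Gamma\}.$$
We write $[u]=u^+-u^-$ on $\Sigma$, and we identify $\Sigma$ with $\omega$.

\section{The problem for a single beam}
\subsection{Framed curves}
A \emph{framed curve} of length $\ell$ is a pair $(\gamma,R)$ with $R\in H^1((0,\ell);SO(3))$ and $\gamma'=Re_3$. Its strain $k$ is defined by $R^TR'v=k\wedge v$, and its energy is
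$$I(R)=\frac12\int_0^\ell q(k)\,ds,\qquad q(k)=\min_{w\in H^1(S;\R^3)}\int_SQ^m\big(\partial_1w\,\big|\,\partial_2w\,\big|\,k\wedge(X_1,X_2,0)\big)\,dX .$$
The form $q$ is positive definite, and the minimizer can be taken linear in $k$. Dilating a framed curve by a factor $\lambda$ divides its energy by $\lambda$.

For unit vectors with $a\cdot b>0$, let $\mathcal R(a,b)$ be the rotation about $a\wedge b$ that takes $a$ to $b$. It is smooth in $(a,b)$, and $\mathcal R(a,a)=\Id$. Whenever we perturb a framed curve, so that its unit tangent $T$ becomes $\widetilde T$, we give it the frame $\mathcal R(T,\widetilde T)R$ and reparametrize by arclength. The energy is continuous under such perturbations in $H^2$.

For $\Y\in H^1(S\times J;\R^3)$, $J$ an interval, put $\nabla_h\Y=(h^{-1}\partial_1\Y\,|\,h^{-1}\partial_2\Y\,|\,\partial_s\Y)$. The following result is proved in \cite{MM}. The normalization of $S$ made there is reached by a rotation and a dilation.

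\begin{theorem}\label{thMM}
Let $J$ be bounded and $h\to0$, and let $\int_{S\times J}\dist^2(\nabla_h\Y_h,SO(3))\le Ch^2$. Then, along a subsequence, $\nabla_h\Y_h\to R$ in $L^2(S\times J)$, where $R\in H^1(J;SO(3))$. For every interval $J'\subset J$,
$$\liminf\frac1{h^2}\int_{S\times J'}W^m(\nabla_h\Y_h)\ge\frac12\int_{J'}q(k)\,ds.$$
\end{theorem}

\subsection{The interface energy}
\begin{definition}
For $z\in\R^3$, $g(z)\in[0,+\infty]$ is the infimum of $I(R)$ over the framed curves of length one such that
\begin{equation}\label{adm}
R(0)=R(1)=\Id,\qquad \gamma(0)=0,\qquad \gamma(1)=e_3+z,\qquad 0\le\gamma_3\le1+z_3 .
\end{equation}
\end{definition}
The curves are allowed to cross themselves. We set $\D=\{z:\ z_3>-1,\ |e_3+z|<1\}$, an open convex set.

\begin{lemma}\label{lemg}
The function $g$ is lower semicontinuous, it is finite exactly on $\D\cup\{0\}$, and there the infimum is attained. It is continuous on $\D$. Moreover $g(-te_3)\le Ct$ for small $t\ge0$, and
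\begin{equation}\label{concat}
g\big((1-\lambda)z+\lambda\zeta\big)\le\frac{g(z)}{1-\lambda}+\frac{g(\zeta)}\lambda,\qquad 0<\lambda<1 .
\end{equation}
\end{lemma}
\begin{proof}
\textit{Step 1. The domain of $g$.} A bound on $I(R)$ bounds $R$ in $H^1$, and \eqref{adm} passes to uniform limits. This gives lower semicontinuity and attainment. Under \eqref{adm} we have $1+z_3>0$ and $|e_3+z|\le1$, with equality only for the vertical segment. Conversely, let $z\in\D$. Take a smooth graph over $x_3\in[0,1+z_3]$ from $0$ to $e_3+z$, vertical near its ends and of length less than one. Add a horizontal bump that brings its length to one. Any smooth frame of this curve can be twisted so as to equal $\Id$ at both ends.

\textit{Step 2. Continuity.} Let $\gamma$ be optimal for $z\in\D$, and let $H=1+z_3<1$. Let $(0,s_1)$ be the maximal initial interval on which $0<\gamma_3<H$. The tangent is not constant on it, since otherwise the curve would cross the height $H$ vertically at $s=H$. So there is $\varphi\in C_c^\infty((0,s_1);\R^3)$ with $\int\gamma'\cdot\varphi'\ne0$. Let $\psi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $\zeta$ near $z$ consider
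$$\Big(\gamma_1,\gamma_2,\frac{1+\zeta_3}H\gamma_3\Big)+\psi\,(\zeta_1-z_1,\zeta_2-z_2,0)+t\varphi .$$
By the implicit function theorem this curve has length one for some $t=t(\zeta)\to0$. It satisfies \eqref{adm} for $\zeta$, and it tends to $\gamma$ in $H^2$. Hence $\limsup_{\zeta\to z}g(\zeta)\le g(z)$.

\textit{Step 3. The two inequalities.} The planar curve whose tangent makes the angle $A\sin2\pi s$ with $e_3$ ends at $(1-t)e_3$, where $t=A^2/4+O(A^4)$. Its energy is $O(A^2)$. To get \eqref{concat}, dilate curves for $z$ and $\zeta$ by $1-\lambda$ and $\lambda$, and put one on top of the other.
\end{proof}

\section{A priori estimates}
\subsection{Estimates of the traces}
Let $v\in H^1(\O^\pm)$. On the cell $\e(\xi+Y)$, $\xi\in\Xi_\e$, we define $M_\e v$ as the mean of the trace of $v$ over $(\e\xi+rS)\times\{0\}$. Outside $\widehat\omega_\e$ we set $M_\e v=0$. The next estimate comes from \cite{GMO}.

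\begin{lemma}\label{lemtr}
We have $\|M_\e v-v\|^2_{L^2(\widehat\omega_\e)}\le C\frac{\e^2}r\|\nabla v\|^2_{L^2(\O^\pm)}$. Consequently, if $v_\e\rightharpoonup v$ in $H^1(\O^\pm)$, then $M_\e v_\e\to v_{|\Sigma}$ in $L^2(\omega)$.
\end{lemma}
\begin{proof}
Let $V$ be the cube of side $\e$ in $\O^\pm$ that has the cell as a face, and let $\bar v$ be the mean of $v$ on $V$. The trace inequality $\|v-\bar v\|_{L^4(\e(\xi+Y))}\le C\|\nabla v\|_{L^2(V)}$ is invariant under scaling. By H\"older's inequality,
$$|M_\e v-\bar v|^2\le\frac Cr\|\nabla v\|^2_{L^2(V)},\qquad \|v-\bar v\|^2_{L^2(\e(\xi+Y))}\le C\e\|\nabla v\|^2_{L^2(V)}.$$
Summing over the cells gives the estimate. The convergence follows from \eqref{scal} and the compactness of the trace.
\end{proof}

\subsection{Estimates in the blocks}
\begin{lemma}\label{lemco}
The scaled displacement of any $y\in\A_\e$ satisfies $\|u\|_\V^2\le C(1+\E_\e(y))$.
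\end{lemma}
\begin{proof}
By the rigidity theorem \cite[Theorem 3.1]{FJM} and the Poincar\'e inequality, $u^\pm=a^\pm+w^\pm$ with
$$a^\pm(x)=\d^{-1}(R^\pm-\Id)x+c^\pm,\qquad R^\pm\in SO(3),\qquad \|w^\pm\|^2_{H^1}\le C\E_\e(y).$$
Since $Re_3=Re_1\wedge Re_2$, we have $|(R-\Id)e_3|\le|(R-\Id)e_1|+|(R-\Id)e_2|$. Hence $\|a^\pm\|_{H^1}$ is controlled by the $L^2$ norm of $a^\pm$ on any fixed horizontal disc. As $a^-=-w^-$ on $\Gamma$, this bounds $u^-$.

On the cell $\xi$, the vector $e_3+M_\e u^+-M_\e u^-$ is the mean of $\partial_3y$ over $\mathcal B_\xi$. Also $|\partial_3y|\le1+\dist(\nabla y,SO(3))$. Therefore, by \eqref{scal},
$$\|M_\e u^+-M_\e u^-\|^2_{L^2(\omega)}\le C+C\frac{\e^2}{r^2\d}\,\d^2\E_\e(y)\le C(1+\E_\e(y)).$$
Lemma \ref{lemtr} now gives $\|a^+\|^2_{L^2(\widehat\omega_\e)}\le C(1+\E_\e(y))+o(1)\|\nabla a^+\|_{L^2}^2$, and the last term is absorbed.
\end{proof}

\subsection{Estimate of the penetration into the blocks}
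We use the truncation result \cite[Proposition A.1]{FJM}. For $v\in H^1$ on a bounded Lipschitz domain and $\lambda>0$, it provides $\tilde v$ with
$$\mathrm{Lip}\,\tilde v\le C\lambda,\qquad |\{\tilde v\ne v\}|\le C\lambda^{-2}\|\nabla v\|_{L^2}^2,\qquad \|\nabla\tilde v\|_{L^2}\le C\|\nabla v\|_{L^2}.$$
We also use the area formula for Sobolev maps \cite{Haj}. If $y\in\A_\e$ maps a measurable set $P$, up to a null set, into a measurable set $P'$, then $\int_P\det\nabla y\le|P'|$.

\begin{lemma}\label{lempen}
Let $y_\e\in\A_\e$ and $\E_\e(y_\e)\le C$. There are maps $\tilde u_\e^\pm$ such that
$$\mathrm{Lip}\,\tilde u^\pm_\e\le C\sqrt h/\d,\qquad \tilde u_\e^\pm-u_\e^\pm\rightharpoonup0\ \text{ in }H^1(\O^\pm),$$
with the following property. Let $\tilde y_\e$ be the deformation of the two blocks whose scaled displacement is $\tilde u_\e$. Let $P_\e$ be the set of points of the beams that $y_\e$ maps into the image of $\tilde y_\e$. Then
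\begin{equation}\label{pen}
\int_{P_\e}\det\nabla y_\e\,dx\le C\frac{\d^2}h .
\end{equation}
\end{lemma}
\begin{proof}
Truncate $u_\e^\pm$ at the level $\lambda=\sqrt h/\d$. By Lemma \ref{lemco}, the set where $\tilde u_\e\neq u_\e$ has measure at most $C\d^2/h$, which tends to zero. The difference $\tilde u_\e-u_\e$ has bounded gradient in $L^2$ and vanishes outside this set. So it tends weakly to zero.

Let $y_\e$ be injective outside the null set $N$. Let $N'$ be the set of points of the blocks that lie in $N$ or at which $\tilde y_\e\ne y_\e$. If $x\in P_\e\setminus N$, then $y_\e(x)=\tilde y_\e(\tilde x)$ for some $\tilde x$ in a block, and injectivity forces $\tilde x\in N'$. Thus $y_\e(P_\e\setminus N)\subset\tilde y_\e(N')$. The maps $\tilde y_\e$ are uniformly Lipschitz on each block, so $|\tilde y_\e(N')|\le C\d^2/h$. The area formula gives \eqref{pen}.
\end{proof}
By \eqref{scal} the total volume of the beams is of order $\d^2/h^2$, which is much larger than the bound \eqref{pen}.

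\section{The limit fields}
Let $y_\e\in\A_\e$ have bounded energy, and assume $u_\e\rightharpoonup u$ in $\V$. We unfold each beam together with a root of length $\d$ in each block. For $x'\in\e(\xi+Y)$, $\xi\in\Xi_\e$, and $(X,s)\in S\times(-1,2)$, set
$$\Y_\e(x';X,s)=\frac1\d\big(y_\e(\e\xi+rX,\d s)-(\e\xi,0)\big)-M_\e u_\e^-(x').$$
Then $\nabla_h\Y_\e=\nabla y_\e(\e\xi+rX,\d s)$. We define three functions of $x'$, equal to zero outside $\widehat\omega_\e$:
$$e_\e=\frac1{h^2}\int_{S\times(0,1)}W^m(\nabla_h\Y_\e),\qquad f_\e=\frac1{h^2}\int_{S\times((-1,0)\cup(1,2))}|\nabla_h\Y_\e-\Id|^2,\qquad n_\e=\frac1{r^2\d}\int_{P_\e\cap\mathcal B_\xi}\det\nabla y_\e .$$
A change of variables, Lemmas \ref{lemco} and \ref{lempen}, and \eqref{scal} give
\begin{equation}\label{efn}
\kappa_\e\int_\omega e_\e=\frac1{\d^2}\sum_\xi\int_{\mathcal B_\xi}W^m(\nabla y_\e),\qquad \kappa_\e\int_\omega f_\e\le\|\nabla u_\e\|^2_{L^2}\le C,\qquad \int_\omega n_\e\le Ch .
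\end{equation}
Using also Lemma \ref{lemtr}, we pass to a subsequence such that for a.e. $x'\in\omega$
\begin{equation}\label{ae}
n_\e(x')\to0,\qquad M_\e u_\e^\pm(x')\to u^\pm(x',0),\qquad M_\e\tilde u_\e^\pm(x')\to u^\pm(x',0).
\end{equation}

\begin{lemma}\label{lembeam}
Let $x'$ satisfy \eqref{ae}, and put $z=[u](x')$. Every subsequence along which $e_\e(x')+f_\e(x')$ is bounded has a further subsequence such that $\Y_\e(x';\cdot)\to\gamma$ and $\nabla_h\Y_\e(x';\cdot)\to R$ in $L^2(S\times(0,1))$. The framed curve $(\gamma,R)$ satisfies \eqref{adm}, and $\liminf e_\e(x')\ge I(R)\ge g(z)$.
\end{lemma}
\begin{proof}
\textit{Step 1. The end conditions.} Apply Theorem \ref{thMM} with $J=(-1,2)$ and $J'=(0,1)$. The bound on $f_\e$ gives $R=\Id$ outside $(0,1)$. Since $R$ is continuous, $R(0)=R(1)=\Id$. The mean of $\Y_\e$ over $S\times\{0\}$ is zero, and its mean over $S\times\{1\}$ is $e_3+M_\e u_\e^+-M_\e u_\e^-$. Hence $\Y_\e\to\gamma$ in $H^1$, with $\gamma'=Re_3$, $\gamma(0)=0$ and $\gamma(1)=e_3+z$.

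\textit{Step 2. The confinement.} In the coordinates used for $\Y_\e$, the truncated deformation of the lower block is
$$\Phi_\e(Z)=Z+\tilde u_\e^-\big((\e\xi,0)+\d Z\big)-M_\e u_\e^-(x').$$
For small $\e$ it is defined on the half ball $\{|Z|<3,\ Z_3<0\}$. There, by \eqref{ae},
$$|\Phi_\e(Z)-Z|\le C\sqrt h+|M_\e\tilde u_\e^-(x')-M_\e u_\e^-(x')|\to0 .$$
Fix $\eta\in(0,1)$. By Brouwer's theorem, for small $\e$ the image of $\Phi_\e$ contains the set $\{|\zeta|\le2,\ \zeta_3\le-\eta\}$. Suppose that $\gamma_3<-\eta$ on an interval. We have $|\gamma|\le1$, and $\Y_\e\to\gamma$ and $\det\nabla_h\Y_\e\to1$ in measure. It follows that $\liminf n_\e(x')>0$, contrary to \eqref{ae}. Thus $\gamma_3\ge0$.

In the same coordinates, the truncated deformation of the upper block tends uniformly to $Z\mapsto Z+e_3+z$ on the upper half ball. The same argument gives $\gamma_3\le1+z_3$.
\end{proof}

\begin{proposition}\label{lower}
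If $y_\e\in\A_\e$ and $u_\e\rightharpoonup u$ in $\V$, then $\liminf\E_\e(y_\e)\ge\E(u)$.
\end{proposition}
\begin{proof}
We may assume that $\E_\e(y_\e)$ has a finite limit and that \eqref{ae} holds. For each $\lambda>0$, Lemma \ref{lembeam} gives $\liminf(e_\e+\lambda f_\e)\ge g([u])$ a.e. in $\omega$. By Fatou's lemma and \eqref{efn},
$$\liminf\int_\omega e_\e\ge\int_\omega g([u])-C\lambda .$$
Letting $\lambda\to0$ bounds the energy of the beams from below by $\kappa\int g([u])$.

In the blocks we argue as in \cite{DNP}. The fields $G_\e=\nabla u_\e\,1_{\{|\nabla u_\e|\le\d^{-1/2}\}}$ converge weakly in $L^2$ to $\nabla u$. By Taylor's formula, $\d^{-2}W^b(\Id+\d\nabla u_\e)\ge\frac12Q^b(G_\e)-o(1)|G_\e|^2$. The convexity of $Q^b$ concludes the proof.
\end{proof}

\section{Deformations without interpenetration}
We call $u\in\V$ \emph{regular} if $u^\pm$ are Lipschitz and $[u]$ takes its values in a compact set $K\subset\D$.

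\subsection{The centre lines}
Let $u$ be regular. In this subsection all lengths are divided by $\d$. The beams then have length $1$ and radius $h$. Their \emph{feet} $a=\e\xi/\d$ are at mutual distance at least $\e/\d$, which is much larger than $h$ by \eqref{dilute}.

Given $\tau>0$, tile $\R^2$ by half-open squares of side $\tau$. For each square $j$ that contains a foot, let $o_j$ be its centre and choose a foot $a_j$ in it. Set
$$b_j^\pm=u^\pm(\d a_j,0),\qquad z_j=b_j^+-b_j^-\in K.$$
By \eqref{scal},
\begin{equation}\label{slow}
b_j^\pm-b_{j'}^\pm=O(\d)=o(h)\quad\text{when }|o_j-o_{j'}|\text{ is bounded.}
\end{equation}

\begin{proposition}\label{route}
For every $\eta>0$ there are $\tau,c\in(0,1)$ with the following property. For small $\e$, one can assign to each foot $a$, lying in the square $j$, a smooth framed curve $(\gamma_a,R_a)$ of length one such that:
\begin{itemize}
\item[(i)] $\gamma_a(0)=(a,0)+b_j^-$, \ $\gamma_a(1)=(a,1)+b_j^+$, \ $R_a=\Id$ on $[0,c]\cup[1-c,1]$, \ and $\|R_a\|_{C^2}\le1/c$;
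\item[(ii)] $I(R_a)\le g(z_j)+\eta$;
\item[(iii)] $b^-_{j,3}+c\le\gamma_{a,3}\le1+b^+_{j,3}-c$ on $[c,1-c]$;
\item[(iv)] $|\gamma_a(s)-\gamma_a(s')|\ge c|s-s'|$, and curves with different feet are at distance at least $10h$.
\end{itemize}
\end{proposition}
\begin{proof}
We choose small numbers $\beta,\tau,\sigma,\rho$ in this order, all independent of $\e$. Each curve will consist of two end pieces of height about $2\beta$ and a middle part. The middle parts belonging to one square form a bundle of width $\rho\tau$.

First choose $\beta$. For $z\in K$ and $0\le d\le\beta$, put
$$\lambda=1-8\beta-d,\qquad \tilde z=(z+de_3)/\lambda,\qquad\text{so that}\quad \lambda(e_3+\tilde z)+8\beta e_3=e_3+z .$$
By Lemma \ref{lemg} we can fix $\beta$ so small that $\tilde z\in\D$ and $g(\tilde z)/\lambda\le g(z)+\eta/4$ for all such $z$ and $d$.

\medskip\noindent\textit{Step 1. The end pieces.} Take three smooth functions on $[0,\infty)$:
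\begin{itemize}
\item $\theta$ is nonincreasing and equals $1$ near $0$, $\frac12$ on $[\frac14,\frac12]$, and $\rho$ on $[\frac34,\infty)$. Its derivatives are bounded independently of $\rho\in(0,\frac14]$.
\item $\chi$ is supported in $(\frac14,\frac12)$, with $|\chi|\le1$ and $\int\chi'^2\ge N$. The absolute constant $N$ is fixed below.
\item $\psi$ is nondecreasing and equals $0$ on $[0,\frac34]$ and $1$ on $[1,\infty)$.
\end{itemize}
For $\alpha\in[-\frac12,\frac12]^2$, $0\le A\le\frac1{10}$ and $v\in\R^2$ with $|v|\le\tau/8$, define
$$\varphi(t;\alpha,A,v)=\tau\theta(t/\beta)\,\alpha+\tau A\chi(t/\beta)\,e_1+\psi(t/\beta)\,v\in\R^2,\qquad t\ge0 .$$
The first term gathers the beams, the second adjusts their lengths, and the third shifts the bundle. The graph $t\mapsto(\varphi,t)$ is vertical near $t=0$ and for $t\ge\beta$. We frame it by $\mathcal R(e_3,T)$, where $T$ is its upward unit tangent. Its slope is at most $C\tau/\beta$, and its energy is at most $C\tau^2/\beta^3$.

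The derivatives of the three terms have disjoint supports. So the length of the graph over $[0,t]$, for $t\ge\beta$, has the form $t+l_1(\alpha)+l_2(A)+l_3(v)$. For example,
$$l_2(A)=\beta\int\Big(\sqrt{1+\tau^2A^2\chi'^2/\beta^2}-1\Big).$$
Put $\nu=\tau^2/\beta$. If the slope is at most one, then
\begin{equation}\label{len}
|l_1|+|\nabla l_1|\le C_0\nu,\qquad l_2'\ge\frac{N\nu}{30}\ \text{ on }\Big[\frac1{20},\frac1{10}\Big],\qquad 0\le l_3(v)\le|v|,
\end{equation}
where $C_0$ depends only on the bounds for $\theta$. We take $N=1200(2C_0+10)$ and $d=l_2(3/40)\le C\nu$. Now fix $\tau\le\beta/24$ so small that the slopes are at most one, the energies are at most $\eta/16$, and $d\le\beta$.

\medskip\noindent\textit{Step 2. Finitely many model curves.} Choose $\sigma\le\nu$ such that $g$ varies by at most $\eta/4$ between points of $K$ at distance at most $\sigma$. Note that $3\sigma\le\tau/8$. Take a finite $\sigma$-net in $K$.

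For a point $\zeta$ of the net, dilate an optimal curve for $\tilde\zeta$ by $\lambda$ and add a vertical segment of length $2\beta$ at each end. This gives a framed curve of length $1-4\beta-d$ from $2\beta e_3$ to $e_3+\zeta-2\beta e_3$. Apart from the two segments, it lies between the heights $4\beta$ and $1+\zeta_3-4\beta$.

Mollify the frame and project it back onto $SO(3)$; this changes it little in $H^1$. Then remove the double points by a $C^2$-small perturbation away from the ends, which is possible by general position in $\R^3$. We obtain a smooth \emph{embedded} framed arc $(\mathsf c_\zeta,\mathsf R_\zeta)$ with these properties:
\begin{itemize}
\item It starts at $2\beta e_3$ and ends within $\sigma$ of $e_3+\zeta-2\beta e_3$.
\item Its length $\ell_\zeta$ is within $\sigma$ of $1-4\beta-d$, and its energy is at most $g(\zeta)+\eta/2$.
\item Its first and last pieces of length $\beta$ are vertical, with frame $\Id$. All its other points lie above the first piece and below the last.
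\end{itemize}
The \emph{strand} $\alpha$ of this arc is the curve $s\mapsto\mathsf c_\zeta(s)+\rho\tau\mathsf R_\zeta(s)(\alpha,0)$. There are finitely many arcs, and each has a tubular neighbourhood. So there are constants $c_1,C_1>0$ such that the following holds for small $\rho$. The points with parameters $(\alpha,s)$ and $(\alpha',s')$ are at distance at least
\begin{equation}\label{tube}
c_1\big(\rho\tau|\alpha-\alpha'|+|s-s'|\big).
\end{equation}
The strand $\alpha$ has length $\ell_\zeta+l_4(\alpha)$ with $|l_4|+|\nabla l_4|\le C_1\rho$, and its energy is at most $g(\zeta)+\eta/2+C_1\rho$. We require $C_1\rho\le\min\{\nu,\eta/8\}$.

\medskip\noindent\textit{Step 3. Placing the bundles.} For each square $j$ choose a point $\zeta_j$ of the net within $\sigma$ of $z_j$. We claim that there are $p_j\in\R^3$ with $|p_j|\le\sigma$ such that the \emph{cores}
$$\mathcal C_j=(o_j,0)+b_j^-+p_j+\mathsf c_{\zeta_j}$$
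are at mutual distance at least $3\rho$.

Choose the $p_j$ one after another. Since $u$ is bounded, at most $C/\tau^2$ earlier cores can come near $\mathcal C_j$. Each of them excludes only those $p_j$ that lie within $3\rho$ of the difference set of two curves of length at most one. Each curve is covered by $2/\rho$ balls of radius $\rho$. So the excluded set is covered by $4/\rho^2$ balls of radius $5\rho$, and it has measure at most $C\rho$. All earlier cores together exclude a set of measure at most $C\rho/\tau^2$. We fix $\rho$ so small that this is less than the volume of a ball of radius $\sigma$. The claim follows.

\medskip\noindent\textit{Step 4. Adjusting the lengths.} Write a foot in the square $j$ as $a=o_j+\tau\alpha$. The \emph{middle part} of $\gamma_a$ is the strand $\alpha$ of $\mathcal C_j$. It runs from
$$(o_j+\rho\tau\alpha,2\beta)+b_j^-+p_j\qquad\text{to}\qquad(o_j+\rho\tau\alpha,1-2\beta)+b_j^++\tilde p_j,$$
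where $\tilde p_j$ does not depend on $\alpha$ and $|\tilde p_j|\le3\sigma$. Denote by $p_j',\tilde p_j'$ the horizontal components. We complete the middle part by the end pieces
\begin{align*}
t&\mapsto b_j^-+\big(o_j+\varphi(t;\alpha,A,p_j'),\,t\big),&&0\le t\le2\beta+p_{j,3},\\
t&\mapsto b_j^++\big(o_j+\varphi(t;\alpha,0,\tilde p_j'),\,1-t\big),&&0\le t\le2\beta-\tilde p_{j,3},
\end{align*}
the second being traversed upwards. Near both junctions the curve is vertical with frame $\Id$, so it is smooth. Its length is one if and only if
$$l_2(A)=d-2l_1(\alpha)-l_4(\alpha)+d_j,$$
where $d_j$ does not depend on $\alpha$ and $|d_j|\le9\sigma$. The right-hand side is within $(2C_0+10)\nu$ of $d=l_2(3/40)$, and its Lipschitz constant in $\alpha$ is at most $(2C_0+1)\nu$. By \eqref{len} and the choice of $N$, there is a solution $A=A_j(\alpha)\in[\frac1{20},\frac1{10}]$, and
\begin{equation}\label{lipA}
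\mathrm{Lip}\,A_j\le\tfrac14 .
\end{equation}
This defines $(\gamma_a,R_a)$. Adding the energies of the three pieces gives (ii). The curves are built from finitely many smooth functions and from bounded parameters, so (i) and (iii) hold with a small $c$ independent of $\e$.

\medskip\noindent\textit{Step 5. Separation.} The \emph{lower part} of $\gamma_a$ is its lower end piece together with the first vertical piece of the strand. Up to the translation $b_j^-$, it is a piece of the graph of
$$\varphi_a(t)=o_j+\varphi(t;\alpha,A_j(\alpha),p_j').$$
The \emph{upper part} is defined in the same way.

Measure heights from $b^-_{j,3}$ and put $H=1+z_{j,3}$. A point of $\gamma_a$ lies in the lower part if its height is below $\frac{11}4\beta$. It lies in the upper part if its height is above $H-\frac{11}4\beta$, and in the middle part if its height is between $\frac94\beta$ and $H-\frac94\beta$. Consider two points at distance less than $\beta/8$, on one curve or on two. Their squares are at bounded distance, so \eqref{slow} applies. Hence the two points lie both in lower parts, or both in upper parts, or both in middle parts.

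For a single curve, \eqref{tube} and the bound on the slopes now give the first statement in (iv). Let $a\ne a'$ be feet in the squares $j,j'$. Their middle parts are at distance at least $c_1\rho\e/\d$ if $j=j'$, by \eqref{tube}. They are at distance at least $\rho$ if $j\ne j'$, by Step 3. For the lower parts we claim that
\begin{equation}\label{gap}
|\varphi_a(t)-\varphi_{a'}(t)|\ge\min\{\rho|a-a'|,\ \tau/4\}\qquad\text{for all }t\ge0 .
\end{equation}
There are three cases.
\begin{itemize}
\item Let $t\le\beta/4$. Then $\varphi_a=\theta a+(1-\theta)o_j$ with $\theta\ge\frac12$. Since $(o_j-o_{j'})\cdot(a-a')\ge0$, the gap is at least $|a-a'|/2$.
\item Let $t\ge\beta/4$ and $j\ne j'$. Each coordinate of $\varphi_a-o_j$ is at most $\tau/4+\tau/8$ in modulus, so the gap is at least $\tau/4$.
\item Let $t\ge\beta/4$ and $j=j'$. By \eqref{lipA} the gap is at least $(\theta-|\chi|/4)|a-a'|$. This is at least $\rho|a-a'|$, because $\theta=\frac12$ wherever $\chi\neq0$.
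\end{itemize}
The slopes are at most one. By \eqref{gap} and \eqref{slow}, the lower parts are therefore at distance at least $2^{-1/2}\min\{\rho\e/\d,\tau/4\}-o(h)$. The same holds for the upper parts. Finally, $h\to0$ and $(\e/\d)/h=\e/r\to\infty$. So all these distances exceed $10h$ for small $\e$.
\end{proof}

\subsection{The three-dimensional deformations}
\begin{proposition}\label{upper}
Let $u$ be regular and $\eta>0$. For small $\e$ there are injective Lipschitz maps $y_\e\in\A_\e$ such that $u_\e\to u$ strongly in $\V$, $\|\dist(\nabla y_\e,SO(3))\|_{L^\infty}\to0$, and
$$\limsup\E_\e(y_\e)\le\frac12\int_{\O^-\cup\O^+}Q^b(\nabla u)+(1+\eta)\kappa\int_\omega\big(g([u])+\eta\big).$$
\end{proposition}
\begin{proof}
We use the curves of Proposition \ref{route}. For $\xi\in\Xi_\e$ let $a=\e\xi/\d$, and let $j$ be the square that contains $a$.

\medskip\noindent\textit{Step 1. The blocks.} As in \cite{GMO}, we make the displacement constant near the ends of each beam. Let $\vartheta$ be a smooth cut-off on $\R^3$, equal to $1$ on the ball of radius $2$ and supported in the ball of radius $3$. Set
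$$u_\e^\pm(x)=u^\pm(x)+\sum_{\xi\in\Xi_\e}\vartheta\Big(\frac{x-(\e\xi,0)}r\Big)\big(b_j^\pm-u^\pm(x)\big).$$
The supports are disjoint, and $|b_j^\pm-u^\pm|\le C\d$ on them. By \eqref{scal},
\begin{equation}\label{blocks}
\|u_\e-u\|_{L^\infty}\le C\d,\qquad \d\|\nabla u_\e\|_{L^\infty}\le C\frac{\d^2}r\to0,\qquad \|\nabla(u_\e-u)\|^2_{L^2}\le C\frac{\d^2r}{\e^2}\to0 .
\end{equation}
Let $y_\e$ have the scaled displacement $u_\e$. Then $y_\e$ is injective on each block. By Taylor's formula, the scaled energy of the blocks tends to $\frac12\int Q^b(\nabla u)$.

\medskip\noindent\textit{Step 2. The beams.} By density there is $w(X,k)$, smooth in $X\in\overline S$ and linear in $k$, for which the integral defining $q(k)$ is at most $(1+\eta)q(k)$. Let $k_a$ be the strain of $R_a$. We use the ansatz of \cite{MM}:
$$y_\e(\e\xi+rX,\d s)=\d\Big(\gamma_a(s)+hR_a(s)(X,0)+h^2R_a(s)\,w\big(X,k_a(s)\big)\Big).$$
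By (i) it matches the deformation of the blocks at $s=0$ and $s=1$. Uniformly in $a$,
$$R_a^T\nabla y_\e=\Id+h\big(\partial_1w\,\big|\,\partial_2w\,\big|\,k_a\wedge(X,0)\big)+O(h^2).$$
By (ii), the scaled energy of the beams is at most
$$\kappa_\e\,\e^2\sum_{\xi\in\Xi_\e}\Big((1+\eta)\big(g(z_j)+\eta\big)+o(1)\Big).$$
Since $g([u])$ is continuous, this tends to $(1+\eta)\kappa\int_\omega(g([u])+\eta)$.

\medskip\noindent\textit{Step 3. Injectivity.} We again divide lengths by $\d$. The image of $(X,s)$ lies within $2h$ of $\gamma_a(s)$. By (iv), different beams have disjoint images. If two points of one beam have the same image, then $|s-s'|\le4h/c$. The piece of the beam of this length is a dilate of a fixed Lipschitz domain, and on it $\nabla y_\e$ is within $O(h)$ of one rotation. So the two points coincide.

Suppose that a point $Z$ of the lower block has the same image as the point $(X,s)$ of the beam $a$. Then $|Z-(a,0)|\le C$, so by \eqref{blocks} the image of $Z$ is $Z+b_j^-+o(h)$. Its height is at most $b_{j,3}^-+o(h)$. By (i) and (iii) this forces $s<c$, and the image of $(X,s)$ is then $(a+hX,s)+b_j^-$. It follows that $s=o(h)$ and $|Z-(a,0)|\le2h$. On this ball $u_\e^-=b_j^-$, so $Z=(a+hX,s)$ and the two points are the same. The upper block is treated in the same way.

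Finally, if points of the two blocks had the same image, they would be at bounded distance. The heights of their images would then differ by at least $\min_K(1+z_3)-o(1)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{dense}
If $\E(u)<\infty$, there are regular $u_n\to u$ in $\V$ with $\limsup\E(u_n)\le\E(u)$.
\end{lemma}
\begin{proof}
On $\O^+$ put $w(x)=u^+(x)-u^-(x',-x_3)$, and let $\Pi$ be the projection onto $\overline\D$. Since $[u]\in\overline\D$ a.e., the map $w-\Pi w$ vanishes on $\Sigma$. We have
$$u^+(x)=u^-(x',-x_3)+(w-\Pi w)(x)+\Pi w(x).$$
For small $\lambda>0$, replace the last term by $w_\lambda=(1-\lambda)\Pi w-\lambda^3e_3$. This changes $u$ by $O(\lambda)$ in $\V$. The map $w_\lambda$ takes its values in the compact convex set $K_\lambda=(1-\lambda)\overline\D+\lambda(-\lambda^2e_3)\subset\D$. By \eqref{concat} with $\zeta=-\lambda^2e_3$, on $\Sigma$ we have
$$g(w_\lambda)\le\frac{g([u])}{1-\lambda}+C\lambda .$$
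Now fix $\lambda$. Approximate $u^-$ in $H^1$ by Lipschitz maps vanishing on $\Gamma$, and $w-\Pi w$ by Lipschitz maps vanishing on $\Sigma$. Approximate $w_\lambda$ by extending it to $\R^3$, projecting onto $K_\lambda$ and mollifying. The resulting displacements are regular. Their energies converge, because $g$ is bounded and continuous on $K_\lambda$. A diagonal argument as $\lambda\to0$ ends the proof.
\end{proof}

\section{The limit problem}
\subsection{Convergences}
\begin{theorem}\label{main}
Assume \eqref{crit} and \eqref{dilute}, and let $\E$ be given on $\V$ by \eqref{limit}.
\begin{itemize}
\item[(a)] If $y_\e\in\A_\e$ and $\E_\e(y_\e)$ is bounded, then the scaled displacements $u_\e$ are bounded in $\V$.
\item[(b)] If $y_\e\in\A_\e$ and $u_\e\rightharpoonup u$ in $\V$, then $\liminf\E_\e(y_\e)\ge\E(u)$.
\item[(c)] If $\E(u)<\infty$, there are $y_\e\in\A_\e$ such that $u_\e\to u$ strongly in $\V$ and $\E_\e(y_\e)\to\E(u)$. They can be chosen Lipschitz and everywhere injective, with $\|\dist(\nabla y_\e,SO(3))\|_{L^\infty}\to0$.
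\end{itemize}
\end{theorem}
\begin{proof}
Part (a) is Lemma \ref{lemco}, and part (b) is Proposition \ref{lower}. Part (c) follows from Proposition \ref{upper}, Lemma \ref{dense}, a diagonal argument and (b).
\end{proof}
By (c), the limit does not change if $\A_\e$ is replaced by the smaller class of homeomorphisms, or by any class in between.

Let now a dead load $\d F$, with $F\in L^2(\O^-\cup\O^+;\R^3)$, act on the blocks. The total energy divided by $\d^2$ is $J_\e(y)=\E_\e(y)-\int F\cdot u$. Put $J(u)=\E(u)-\int F\cdot u$.

\begin{corollary}
The functional $J$ attains its minimum on $\V$, and $\inf_{\A_\e}J_\e\to\min_\V J$. If $J_\e(y_\e)-\inf J_\e\to0$, then $u_\e$ is bounded in $\V$ and each of its weak limit points minimizes $J$.
\end{corollary}
\begin{proof}
The identity gives $\inf J_\e\le0$. By Lemma \ref{lemco}, $\inf J_\e$ is bounded below, and almost minimizers have bounded energy and bounded displacement. The work of the load is weakly continuous, so (b) and (c) give the result.
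\end{proof}
Formally, a minimizer solves the system of linear elasticity in $\O^\pm$. Its traction is continuous across $\Sigma$ and equals $\kappa\nabla g([u])$ where $g$ is differentiable.

\subsection{The interface law for circular isotropic beams}
Let $S$ be the unit disc, and let $Q^m(G)=2\mu^m|\mathrm{sym}\,G|^2+\lambda^m(\mathrm{Tr}\,G)^2$, with Young's modulus $E^m$. Saint-Venant's solution gives
$$q(k)=B(k_1^2+k_2^2)+\frac{\pi\mu^m}2k_3^2,\qquad B=\frac{\pi E^m}4 .$$
We denote by $\eK,\eE$ the complete elliptic integrals with parameter $m$ (the square of the modulus), and by $\sn,\cn,\dn$ the Jacobi functions.

\begin{theorem}\label{law}
\begin{itemize}
\item[(a)] For all $z$, $\ g(z)\ge B\max\{6|z|^2,\ \pi^2|z_3|\}$.
\item[(b)] {\rm(Buckling.)} Let $0<m\le0.35$ and $t=2(1-\eE/\eK)$; this covers $0<t\le0.36$. Then
$$g(-te_3)=32B\,\eK\big(\eE-(1-m)\eK\big),\qquad \frac d{dt}\,g(-te_3)=16B\,\eK^2 .$$
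In particular $g(-te_3)=4\pi^2Bt+O(t^2)$.
\item[(c)] {\rm(Flattening.)} For fixed $z'\in\R^2$ with $|z'|<1$, as $H\downarrow0$,
$$g(z',H-1)=\frac{Bc_*^2}H+O(1),\qquad c_*=\int_0^{\pi/2}\sqrt{\cos\alpha}\,d\alpha .$$
\item[(d)] {\rm(Sway.)} The function $g$ is not convex in any neighbourhood of $0$.
\item[(e)] {\rm(Small loads.)} As $\lambda\to0$, the functionals $\lambda^{-2}\E(\lambda u)$ $\Gamma$-converge, for weak convergence in $\V$, to
$$\frac12\int_{\O^-\cup\O^+}Q^b(\nabla u)+\frac{3\pi\kappa E^m}2\int_\Sigma|[u]|^2\quad\text{if }[u_3]=0,\qquad+\infty\quad\text{otherwise}.$$
\end{itemize}
\end{theorem}
The functional in (e) is the energy of the transmission problem of \cite{GMO}. By (b), its constraint $[u_3]=0$ does not persist at loads of order $\d$. Without shear, the layer starts to close at the pressure $4\pi^2B\kappa\d$, which is the Euler load of one clamped beam per cell. The pressure then grows by less than a quarter while the layer loses a third of its thickness. The blow-up in (c) is due to contact with the blocks. The curves in (b) are Euler's elasticae, whose stability is studied in \cite{Mad}. The constant $c_*$ also occurs in obstacle problems for elastic graphs \cite{DD}.

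\begin{proof}
With $T=\gamma'$ we have $I(R)\ge\frac B2\int|T'|^2$, with equality for untwisted planar curves.

\medskip\noindent\textit{Step 1. Proof of (a).} Under \eqref{adm}, $v=T-e_3$ belongs to $H^1_0(0,1)$. It satisfies $z=\int v=\int(\frac12-s)v'$ and $\int|v|^2=-2z_3$. The Cauchy--Schwarz inequality gives $\int|v'|^2\ge12|z|^2$, and Wirtinger's inequality gives $\int|v'|^2\ge2\pi^2|z_3|$.

\medskip\noindent\textit{Step 2. Proof of (b).} Use the variable $x=4\eK(s-\frac12)\in[-2\eK,2\eK]$, and let
$$T_0=\big(2\sqrt m\,\sn x\,\dn x,\ 0,\ 1-2m\sn^2x\big).$$
This unit vector equals $e_3$ at both ends, has mean $(1-t)e_3$, and has positive third component. So it defines a planar curve satisfying \eqref{adm}. Since $|dT_0/dx|^2=4m\cn^2x$, the energy of this curve is $32B\eK(\eE-(1-m)\eK)$. With primes now denoting $d/dx$,
\begin{equation}\label{EL}
T_0''+\Lambda T_0=e_3,\qquad \Lambda=1+4m-6m\sn^2x .
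\end{equation}
Let $T$ be the tangent of any competitor, and put $V=T-T_0$. Then $V\in H^1_0$, $\int V=0$ and $2T_0\cdot V=-|V|^2$. Integrating by parts and using \eqref{EL},
$$\int|T'|^2-\int|T_0'|^2=\int|V'|^2-\Lambda|V|^2 .$$
This is nonnegative by Lemma \ref{lemJ}, applied to each component of $V$. Hence $T_0$ is optimal. The formula for the derivative follows from $d\eK/dm=(\eE-(1-m)\eK)/(2m(1-m))$ and $d\eE/dm=(\eE-\eK)/(2m)$.

\medskip\noindent\textit{Step 3. Proof of (c).} The mean of $T_3$ is $H$, so $T_3\le H$ somewhere. Let $s_1$ be the first such point, and let $\alpha$ be the angle between $T$ and $e_3$. Since $\int_0^{s_1}\cos\alpha=\gamma_3(s_1)\le H$,
$$H\int_0^{s_1}|T'|^2\ge\Big(\int_0^{s_1}\sqrt{\cos\alpha}\,|\alpha'|\Big)^2\ge\Big(\int_0^{\arccos H}\sqrt{\cos\alpha}\,d\alpha\Big)^2\ge c_*^2-CH^{3/2}.$$
The same bound holds after the last such point, because $\gamma_3\ge0$. This proves the lower estimate.

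For the upper estimate, consider the planar arc with $\alpha'=(c_*/H)\sqrt{\cos\alpha}$, $0\le\alpha\le\pi/2$. It turns from $e_3$ to $e_1$ and rises by exactly $H$. It has length $O(H)$ and energy $Bc_*^2/(2H)$. Start with this arc, and finish with its image under a point reflection, which rises from the height $0$ to the height $H$. To join them, fix a smooth horizontal curve of length one from $0$ to $z'$, with end tangents $e_1$. It is not straight. As in Lemma \ref{lemg}, a perturbation of size $O(H)$ in $C^2$ makes it descend from $H$ to $0$ with the required ends and length. Its curvature is bounded, and a bounded twist matches the frames.

\medskip\noindent\textit{Step 4. Proof of (d) and (e).} We use planar curves with $T=(v,\sqrt{1-|v|^2})$, where $v:[0,1]\to\R^2$ is small and vanishes at both ends.

The choices $v=\pm A\sin(\pi s)e_1$ give two jumps $(\pm2A/\pi,0,-t)$ with $t=A^2/4+O(A^4)$. At these points $g\le\pi^2Bt+O(t^2)$. At their midpoint $g=4\pi^2Bt+O(t^2)$ by (b). This proves (d).

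The lower bound in (e) follows from (a), the compactness of the trace, and $6B=3\pi E^m/2$. For the upper bound take $v=6s(1-s)z'$. It gives
$$g\big(z',-\phi(z')\big)\le6B|z'|^2+O(|z'|^4),$$
where $\phi$ is smooth near $0$ and $\phi(z')=O(|z'|^2)$. Let $u$ be Lipschitz with $[u_3]=0$, and subtract $\lambda^{-1}\phi(\lambda[u_1],\lambda[u_2])e_3$ from $u^+$. This correction tends to zero in $H^1$ and yields a recovery sequence. Such $u$ are dense in the domain of the limit functional, which proves (e).
\end{proof}

\section{Complements}
Theorem \ref{main} concerns global minimization among injective deformations. It makes no statement on local minimizers, or on whether a deformation can be reached by a continuous injective motion.

The remaining critical case is $r\sim\e$, which is case (i) of \cite{GMO}. In the linear theory it has the same limit as case (ii). Here it does not, because the beams need room. Parts (a) and (b) of Theorem \ref{main} remain true, but the next result shows that (c) fails, since $g((H-1)e_3)<\infty$ for all $H\in(0,1]$. We do not identify the limit in this case.

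\begin{proposition}
Assume \eqref{crit} and $r/\e\to\kappa_0>0$. Let $y_\e\in\A_\e$ have bounded energy, with $u_\e^-\rightharpoonup0$ and $u_\e^+\rightharpoonup(H-1)e_3$ for a constant $H>0$. Then $H\ge|S|\kappa_0^2$.
\end{proposition}
\begin{proof}
Fix $\eta>0$. Let $\omega_\eta$ be the $\eta$-neighbourhood of $\omega$, and let $U_\e=\omega_\eta\times(-\eta\d,(H+\eta)\d)$. On the cell $\xi$ put
$$w_\e=\frac1{r^2\d}\int_{\mathcal B_\xi\cap y_\e^{-1}(U_\e)}\det\nabla y_\e ,$$
and put $w_\e=0$ outside $\widehat\omega_\e$. Pass to a subsequence satisfying \eqref{ae}. By Lemma \ref{lembeam}, $\liminf(w_\e+\lambda e_\e+\lambda f_\e)\ge|S|$ a.e. for every $\lambda>0$. Fatou's lemma and \eqref{efn} give $\liminf\int_\omega w_\e\ge|S||\omega|$. On the other hand, the area formula gives $\int_\omega w_\e\le(\e/r)^2(H+2\eta)|\omega_\eta|$. Let $\e\to0$ and then $\eta\to0$.
\end{proof}

\section{Appendix}
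\begin{lemma}\label{lemJ}
Let $0<m\le0.35$, and let $\Lambda$ be as in \eqref{EL}. If $v\in H^1_0(-2\eK,2\eK)$ and $\int v=0$, then $\int v'^2-\Lambda v^2\ge0$.
\end{lemma}
\begin{proof}
Let $\mathcal L=-d^2/dx^2-\Lambda$, and let $\mathfrak b$ be its bilinear form on $H^1_0$. By \eqref{EL}, $\mathcal L(\sn\dn)=0$ and $\mathcal L(1-2m\sn^2)=-1$. The function $\sn\dn$ vanishes at both ends and exactly once inside. By Sturm's theorem, $\mathcal L$ has exactly one negative Dirichlet eigenvalue.

Reduction of order, with $(\sn\dn)^{-2}=\sn^{-2}+m\dn^{-2}$, gives a second solution of $\mathcal Lw=0$:
$$w=\sn\dn\Big(x+m_1\int_0^x\dn^2\Big)-\cn\Big(\dn^2+\frac{m^2}{1-m}\sn^2\Big),\qquad m_1=\frac{2m-1}{1-m}.$$
It satisfies $w(\pm2\eK)=1$. The product of $\cn$ with any function of $\sn^2$ has integral zero over $(-2\eK,2\eK)$. Since $\sn\dn=-\cn'$, an integration by parts gives $\int w=4(\eK+m_1\eE)$.

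The function $f=w-(1-2m\sn^2)$ belongs to $H^1_0$ and satisfies $\mathcal Lf=1$. As $\int(1-2m\sn^2)=4(2\eE-\eK)$, we get
$$\mathfrak b(f,f)=\int f=4\eK\Big(2-\frac{3-4m}{1-m}\,\frac\eE\eK\Big).$$
The factors $(3-4m)/(1-m)$ and $\eE/\eK$ are positive and decreasing on $(0,0.35]$. At $m=0.35$ we have $\eK=1.7443\ldots$ and $\eE=1.4226\ldots$, and their product of factors is $2.007\ldots>2$. Hence $\mathfrak b(f,f)<0$.

If $\int v=0$, then $\mathfrak b(f,v)=0$. If also $\mathfrak b(v,v)<0$, then $\mathfrak b$ would be negative definite on the plane spanned by $f$ and $v$. This is impossible, since there is only one negative eigenvalue.
\end{proof}

\end{document}
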